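# Constant Chern holomorphic sectional curvature: a Gauss–Bonnet formula and the locally homogeneous case

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compact Hermitian manifold whose Chern holomorphic sectional curvature is a nonzero constant is conjectured to be Kähler. We prove this for all compact locally homogeneous Hermitian manifolds, in every dimension. The main tool needs no symmetry: on any compact Hermitian $n$-fold of constant holomorphic sectional curvature $c$, the top Segre number is a universal positive multiple of $c^n\,\mathrm{Vol}(M)$. It follows that $c=0$ for every such metric, invariant or not, on a compact quotient of a Lie group with a left-invariant complex structure. On complex nilmanifolds we show further that every such metric is Chern flat. The proofs adapt the integration over the unit sphere bundle used by Ros and by Podestà.

## 1. Introduction

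Let $(M,g)$ be a connected Hermitian manifold of complex dimension $n$, with fundamental form $\omega=\sqrt{-1}\,g_{i\bar j}\,dz^i\wedge d\bar z^j$ and Chern curvature $R$. Its holomorphic sectional curvature is
$$H(v)=R(v,\bar v,v,\bar v)/|v|^4,\qquad 0\neq v\in T^{1,0}M .$$
For non-Kähler metrics, $H$ determines only part of $R$. The following conjecture grew out of work of Balas and Gauduchon [Ba, BG].

**Conjecture.** *Let $(M,g)$ be compact with $H\equiv c$.*

* **(I)** *If $c\ne0$, then $g$ is Kähler.*
* **(II)** *If $c=0$, then $R=0$.*

### Previous results

Both parts hold for $n=2$ [BG, ADM]. For $n=3$, part (I) is due to Qin–Tian [QT], and part (II) to Chen–Li [CL] and Chen–Zheng [CZ1]. Qin and Tian also proved (I) for balanced fourfolds, and the conjecture for $c\le 0$ in Fujiki's class $\mathcal C$. They disproved (II) for every $n\ge7$, and their seven-dimensional counterexamples are locally homogeneous.

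Part (I) is open for $n\geq4$. It is known for locally conformally Kähler metrics [CCN, HW] and under parallel-torsion hypotheses [W, WZ, CZ3]; see [CZ1] for further cases.

A much-studied test class is that of *Lie–Hermitian manifolds*: compact quotients $\Gamma\backslash G$ of a Lie group with a left-invariant complex structure and a left-invariant metric. Chen and Zheng [CZ2] describe this case as "still largely open". The conjecture has been proved for:

* nilpotent groups (Li–Zheng [LZ]);
* solvable groups with $J$-invariant commutator (Huang–Zheng [HZ]);
* Lie algebras with an abelian ideal of codimension two (Chen–Zheng [CZ2]);
* two-step solvable groups (Guan–Guo [GG]).

See [GZ1, GZ2] for related work on mixed curvature. The four results above concern invariant metrics only. As [GG] points out, averaging does not preserve constancy of $H$.

### New results

Let $h_n$ be the complete symmetric polynomial of degree $n$ in the Chern roots of $T^{1,0}M$. Equivalently, $h_n$ is the degree $n$ part of $(1-c_1+c_2-\cdots)^{-1}$. The *top Segre number* is $s_n(M)=\int_M h_n$. For example,
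$$s_1=c_1,\qquad s_2=c_1^2-c_2,\qquad s_3=c_1^3-2c_1c_2+c_3 .$$

**Theorem A.** *Let $(M,g)$ be a compact Hermitian manifold with $H(v)=c(x)$ for all $x\in M$ and all nonzero $v\in T^{1,0}_xM$. Then*
$$s_n(M)=\binom{2n}{n}\int_M\Big(\frac{c}{4\pi}\Big)^n\omega^n .$$
*In particular, if $c$ is constant, then $c=0$ if and only if $s_n(M)=0$.*

For Kähler metrics this is classical, since then $c$ determines $R$. Theorem A makes no assumption on the torsion or on the remaining components of $R$.

We call $(M,g)$ *locally homogeneous* if the holomorphic isometries of its universal cover act transitively.

**Theorem B.** *Part (I) holds for every compact locally homogeneous Hermitian manifold. That is, if $H\equiv c\ne0$, then $g$ is Kähler, so $M$ is $\mathbb{CP}^n$ or a ball quotient with its standard metric.*

By the examples of [QT], the corresponding statement for (II) is false.

The next two results concern **arbitrary** Hermitian metrics.

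**Corollary C.** *None of the following compact complex manifolds carries a Hermitian metric with $H\equiv c\neq0$:*

1. *a quotient $\Gamma\backslash G$ of any Lie group with a left-invariant complex structure, or any deformation of such a quotient;*
2. *a manifold with a nowhere vanishing holomorphic vector field;*
3. *a manifold with a holomorphic affine connection;*
4. *a product of two odd-dimensional spheres, with any complex structure;*
5. *the product of one of these with any compact complex manifold.*

*Moreover, no unimodular Hermitian Lie algebra has $H\equiv c\ne0$.*

Call a holomorphic vector bundle *unitary flat* if it has local holomorphic frames with constant unitary transition matrices.

**Theorem D.** *Let $M$ be a compact complex manifold such that $T^{1,0}M$ has a filtration by holomorphic subbundles with unitary flat quotients. Then every Hermitian metric on $M$ with constant $H$ is Chern flat.*

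*The hypothesis holds for every nilmanifold $\Gamma\backslash G$ with a left-invariant complex structure. More generally, it holds if $G$ is solvable and each $\operatorname{ad}x$, $x\in\mathfrak g$, has purely imaginary spectrum.*

Thus both parts of the conjecture hold for all Hermitian metrics on complex nilmanifolds. This removes the invariance assumption from [LZ].

We do not prove (I) in full. It remains open in general when $n\ge4$, $s_n(M)\ne0$ and the metric is not locally homogeneous. We also do not settle (II) for general Lie–Hermitian manifolds.

### Method

Podestà [P], adapting a formula of Ros [R], proves a rigidity theorem for Lagrangian foliations in two steps. First, his hypothesis of minimality makes a horizontal geodesic field preserve a measure on a sphere bundle. Second, he integrates a polynomial over each sphere, where the symmetries of the tensors remove the uncontrolled terms.

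We apply this scheme to the geodesic field of the Chern connection. The torsion one-form takes the place of the mean curvature. It need not vanish, but constancy of $H$ supplies a density that compensates for it.

For $c\ne0$ the density is the determinant of a curvature matrix (Proposition 3.1). We compute its total mass in two ways. On the one hand the mass is a Chern number. On the other hand, all the curvature not determined by $H$ disappears on integration over each sphere. This gives Theorem A. For $c=0$, under the hypothesis of Theorem D, there is a positive invariant density, and Ros' formula becomes a sum of squares.

## 2. Conventions and Ros' formula

The Hermitian product $\langle\,,\rangle$ is linear in its first argument. In holomorphic coordinates the Chern connection is $\nabla_i\partial_k=\Gamma_{ik}^l\partial_l$, where $\Gamma_{ik}^l=g^{l\bar q}\partial_ig_{k\bar q}$. We set
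$$T_{ik}^l=\Gamma_{ik}^l-\Gamma_{ki}^l,\qquad \eta_i=\sum_kT_{ki}^k,\qquad R_{i\bar jk}{}^l=-\partial_{\bar j}\Gamma_{ik}^l .$$
Pointwise computations are made in a unitary frame, where $R_{i\bar jk\bar l}=R_{i\bar jk}{}^l$ and $\overline{R_{i\bar jk\bar l}}=R_{j\bar il\bar k}$. A vector in place of an index denotes contraction. By polarization, $H=c$ is equivalent to
$$R_{i\bar jk\bar l}+R_{k\bar ji\bar l}+R_{i\bar lk\bar j}+R_{k\bar li\bar j}=2c\,(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}).\tag{2.1}$$

Let $SM\subset T^{1,0}M$ be the unit sphere bundle, and let $d\sigma$ be the uniform probability measure on each fibre $S_x$. Put $dV=\omega^n/n!$ and $d\nu=d\sigma\,dV$.

The *geodesic field* $X$ is the complex vector field on $SM$ whose value at $v$ is the $\nabla$-horizontal lift of $v$. If $u(v)=Q(v,\dots,v,\bar v,\dots,\bar v)$ for a tensor $Q$, then $Xu$ and $\bar Xu$ are obtained by replacing $Q$ with $\nabla_vQ$ and $\nabla_{\bar v}Q$.

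**Lemma 2.1 (Ros' formula with torsion).** *If $M$ is compact and $u\in C^\infty(SM,\mathbb C)$, then*
$$\int_{SM}Xu\,d\nu=\int_{SM}\eta(v)\,u\,d\nu,\qquad \int_{SM}\bar Xu\,d\nu=\int_{SM}\overline{\eta(v)}\,u\,d\nu .$$

*Proof.* Define a $(1,0)$ vector field by $V(x)=\int_{S_x}u(v)\,v\,d\sigma$. Parallel transport is unitary, so it preserves $d\sigma$. Hence $\nabla_iV^i=\int_{S_x}Xu\,d\sigma$.

In coordinates, $\nabla_iV^i=\partial_iV^i+\Gamma_{ik}^iV^k$, while the divergence with respect to $dV$ is $\operatorname{div}V=\partial_iV^i+\Gamma_{ki}^iV^k$. So $\nabla_iV^i=\operatorname{div}V+\eta(V)$. Integrating gives the first formula, and conjugating gives the second. ∎

## 3. The Gauss–Bonnet formula

Put
$$P_{i\bar jk\bar l}=\tfrac12\big(R_{i\bar jk\bar l}+R_{k\bar ji\bar l}\big),\qquad N_{ij}(v)=\sum_{k,l}P_{i\bar jk\bar l}\,v_k\bar v_l .$$
Then $\det N$ does not depend on the unitary frame, so it is a complex-valued function on $SM$.

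The following proposition is the counterpart of Podestà's invariance of measure. It explains the choice of $\det N$, although the later proofs use only the total mass of this density.

**Proposition 3.1.** *If $M$ is compact and $H$ is constant, then $\int_{SM}(\bar Xu)\det N\,d\nu=0$ for every smooth $u$.*

*Proof.* The expression $\partial_{\bar m}R_{i\bar jk}{}^l$ is symmetric in $m,j$. This gives the Bianchi identity
$$\nabla_{\bar m}P_{i\bar jk\bar l}-\nabla_{\bar j}P_{i\bar mk\bar l}=-\sum_r\overline{T_{mj}^r}\,P_{i\bar rk\bar l}.$$
Contract with $\bar v_mv_k\bar v_l$. By (2.1), the symmetrization of $P$ in its barred indices is parallel, so the second term drops out. We obtain $\bar XN_{ij}=-\sum_rN_{ir}\overline{T_{vj}^r}$, and hence $\bar X\det N=\overline{\eta(v)}\det N$. Now apply Lemma 2.1 to $u\det N$. ∎

The next lemma is the key step.

**Lemma 3.2.** *Let $P_{i\bar jk\bar l}$ be any complex array that is symmetric in $i,k$ and satisfies $P_{v\bar vv\bar v}=c|v|^4$ on $\mathbb C^n$. Define $N$ as above. Then*
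$$\int_{S^{2n-1}}\det N\,d\sigma=\frac{c^n}{2^{n-1}} .$$

*Proof.* Let $B$ be the unit ball and $S=\partial B$. Consider the one-form on $\mathbb C^n$
$$\lambda_P=\sum_{i,j,k,l}P_{i\bar jk\bar l}\,v_iv_k\bar v_l\,d\bar v_j .$$
By the symmetry in $i,k$,
$$d\lambda_P=2\sum_{i,j}N_{ij}\,dv_i\wedge d\bar v_j+(\text{a form of type }(0,2)).$$
There is no $(2,0)$ part, so only the $(1,1)$ part contributes to the top power:
$$(d\lambda_P)^n=2^n\det N\,\Big(\sum_i dv_i\wedge d\bar v_i\Big)^n .$$
Since $\det N$ is homogeneous of degree $2n$, the integral $\int_B(d\lambda_P)^n$ is a fixed nonzero multiple of $\int_S\det N\,d\sigma$.

Let $P^0_{i\bar jk\bar l}=\frac c2(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})$ and $P^t=P^0+t(P-P^0)$. Each $P^t$ satisfies the hypotheses with the same $c$. Write $\lambda_t=\lambda_{P^t}$. By Stokes' theorem,
$$\frac d{dt}\int_B(d\lambda_t)^n=n\int_S\dot\lambda_t\wedge(d\lambda_t)^{n-1}.\tag{3.1}$$

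Let $\zeta$ generate the circle action $v\mapsto e^{\sqrt{-1}\theta}v$. The form $\lambda_t$ is invariant under this action. On $S$ we have $\lambda_t(\zeta)=-\sqrt{-1}\,c$, which depends neither on the point nor on $t$. So on $S$ we have $\dot\lambda_t(\zeta)=0$, and Cartan's formula gives $\iota_\zeta\, d(\lambda_t|_S)=0$.

The integrand on the right of (3.1) is therefore a top-degree form on $S$ annihilated by the nowhere vanishing field $\zeta$. Hence it is zero, and we may replace $P$ by $P^0$.

For $P^0$ and $|v|=1$ we have $N_{ij}=\frac c2(\delta_{ij}+\bar v_iv_j)$, whose determinant is $2(c/2)^n$. ∎

The last argument is the familiar proof that the Chern number of a circle bundle does not depend on the connection. The representation of Segre forms as sphere averages, used next, is also standard; see [D]. What matters here is to use it with the symmetrized connection instead of the Chern connection.

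**Proof of Theorem A.** Let $D$ be the connection on $T^{1,0}M$ given by
$$D^{0,1}=\bar\partial,\qquad D_i\partial_k=\tfrac12(\Gamma_{ik}^l+\Gamma_{ki}^l)\,\partial_l .$$
It differs from $\nabla$ by the tensor $-\frac12T$, so it is globally defined. It need not be metric. Its curvature is $F=F^{2,0}+F^{1,1}$, where
$$(F^{1,1})_k^l=P_{i\bar jk}{}^l\,dz^i\wedge d\bar z^j .$$

For a matrix $A$ put $h_n(A)=\operatorname{tr}(\operatorname{Sym}^nA)$. By Chern–Weil theory,
$$s_n(M)=\int_Mh_n\Big(\tfrac{\sqrt{-1}}{2\pi}F\Big).$$
Since $F$ has no $(0,2)$ part, only $F^{1,1}$ contributes to this form of degree $2n$.

Average over $v\in S^{2n-1}$ the orthogonal projection onto $v^{\otimes n}\in\operatorname{Sym}^n\mathbb C^n$. By Schur's lemma the result is the identity divided by $\dim\operatorname{Sym}^n\mathbb C^n=\binom{2n-1}n$. Therefore
$$h_n(A)=\binom{2n-1}{n}\int_{S^{2n-1}}\langle Av,v\rangle^n\,d\sigma .$$
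This is a polynomial identity, so it also holds for matrices of two-forms.

Now $\big(\sqrt{-1}\langle F^{1,1}v,v\rangle\big)^n=\det N(v)\,\omega^n$. Using Lemma 3.2 and $2\binom{2n-1}{n}=\binom{2n}{n}$, we obtain the pointwise identity
$$h_n\Big(\tfrac{\sqrt{-1}}{2\pi}F\Big)=\binom{2n-1}{n}\frac{1}{(2\pi)^n}\,\frac{c^n}{2^{n-1}}\,\omega^n=\binom{2n}{n}\Big(\frac c{4\pi}\Big)^n\omega^n.\tag{3.2}$$
Integrating over $M$ proves the theorem. ∎

As a check, the Fubini–Study metric with potential $\log(1+|z|^2)$ has $c=2$ and $\int\omega^n=(2\pi)^n$, and $s_n(\mathbb{CP}^n)=\binom{2n}n$.

**Proof of Corollary C.** It suffices to show that $s_n=0$ in each case.

1. The tangent bundle of $\Gamma\backslash G$ is trivial as a smooth complex bundle, and Chern numbers are deformation invariant.
2. By Bott's theorem [Bo], all Chern numbers of a compact complex manifold with a nowhere vanishing holomorphic vector field are zero.
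3. The curvature of a holomorphic connection has type $(2,0)$, so its characteristic forms of degree $2n$ vanish.
4. There is no even cohomology in degrees strictly between $0$ and $2n$, so $s_n=\pm c_n=\pm\chi=0$.
5. The top Segre number is multiplicative under products.

For the last assertion, let $G$ be a unimodular group with a left-invariant Hermitian structure and $H\equiv c$. Compare $D$ with the flat connection for which left-invariant fields are parallel. By Chern–Weil transgression, the form (3.2) is the differential of a left-invariant $(2n-1)$-form. On a unimodular group every such form is closed. Hence $c=0$. ∎

## 4. Proof of Theorem B

Assume $H\equiv c\ne0$. Let $G$ be the identity component of the group of holomorphic isometries of the universal cover $\widetilde M$. Then $\widetilde M=G/K$, where the stabilizer $K$ of a point $o$ is compact and acts faithfully on $T_o\widetilde M$. It is connected because $\widetilde M$ is simply connected.

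The full group of holomorphic isometries has compact stabilizers, so it has finitely many components. Hence $\Gamma=\pi_1(M)\cap G$ has finite index in $\pi_1(M)$, and $M'=\Gamma\backslash G/K$ is compact. By Theorem A,
$$s_n(M')\neq0 .$$
Let $\mathbb T\subset K$ be a maximal torus, with Lie algebra $\mathfrak t$. We shall show that the torsion vanishes at $o$.

### Step 1. The algebra $\mathfrak g$ is semisimple and $\mathfrak t$ is a Cartan subalgebra

We first prove:

> $(*)$ If $\mathfrak n$ is a $\mathbb T$-invariant complement of $\mathfrak t$ in $\mathfrak g$, and $x\in\mathfrak n$ satisfies $[x,\mathfrak n]\subset\mathfrak n$, then $x=0$.

Consider the fibration $p:Y=\Gamma\backslash G/\mathbb T\to M'$, with fibre $K/\mathbb T$. Let $e$ be the Euler class of its vertical bundle. Since $\chi(K/\mathbb T)$ is the order of the Weyl group of $K$,
$$\int_Yp^*h_n\smile e=\chi(K/\mathbb T)\,s_n(M')\ne0 .$$

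Both $p^*T^{1,0}M'$ and the vertical bundle are associated with the principal $\mathbb T$-bundle $\Gamma\backslash G\to Y$. The complement $\mathfrak n$ defines a connection on this bundle, with curvature $(y,z)\mapsto-[y,z]_{\mathfrak t}$ for $y,z\in\mathfrak n$. Thus $p^*h_n\smile e$ is represented by an invariant top-degree form which is a polynomial in this curvature.

A vector $x$ as in $(*)$ annihilates the curvature, and hence this form. The form is nonzero, so $x=0$. This proves $(*)$.

Let $\mathfrak a$ be an abelian ideal of $\mathfrak g$. If $z\in\mathfrak a\cap\mathfrak t$, then $\operatorname{ad}z$ is semisimple and $(\operatorname{ad}z)^2=0$. So $\operatorname{ad}z=0$, and $z=0$ because the isotropy representation is faithful. We can therefore choose $\mathfrak n\supset\mathfrak a$. Then $[\mathfrak a,\mathfrak n]\subset\mathfrak a\subset\mathfrak n$, and $(*)$ gives $\mathfrak a=0$. Thus $\mathfrak g$ is semisimple.

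The Killing form is now negative definite on $\mathfrak t$, so we may take $\mathfrak n=\mathfrak t^\perp$. If $x\in\mathfrak t^\perp$ commutes with $\mathfrak t$, invariance of the Killing form gives $[x,\mathfrak g]\subset\mathfrak t^\perp$. By $(*)$, $x=0$. So $\mathfrak t$ is its own centralizer, and it is a Cartan subalgebra.

### Step 2. Roots and totally geodesic submanifolds

Let $\Delta$ be the root system of $(\mathfrak g_{\mathbb C},\mathfrak t_{\mathbb C})$, and let $\Delta_K$ be the set of roots of $\mathfrak k$. The root spaces are one-dimensional, $\overline{\mathfrak g_\alpha}=\mathfrak g_{-\alpha}$, and $J$ commutes with $\mathbb T$. Hence there is a set $\Psi$ of roots such that
$$T_o^{1,0}\widetilde M=\bigoplus_{\alpha\in\Psi}\mathbb Ce_\alpha,\qquad \Delta=\Delta_K\sqcup\Psi\sqcup(-\Psi),$$
where the root vectors $e_\alpha$ are mutually orthogonal. By $\mathbb T$-invariance,
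$$T(e_\alpha,e_\beta)=0\quad\text{unless}\quad\alpha+\beta\in\Psi.\tag{4.1}$$

Let $\Lambda$ be the lattice generated by some of the roots, regarded as characters of $\mathbb T$. Let $A_\Lambda\subset\mathbb T$ be their common kernel, which may be disconnected. A character is trivial on $A_\Lambda$ exactly when it lies in $\Lambda$.

Let $G_\Lambda\subset G$ be the connected semisimple subgroup with root system $\Delta\cap\Lambda$. It commutes with $A_\Lambda$. So its orbit $Z_\Lambda=G_\Lambda\cdot o$ lies in the fixed set of $A_\Lambda$, which is a complex submanifold. The orbit and the fixed set have the same tangent space at $o$. Hence $Z_\Lambda$ is open in the fixed set, and
$$T_o^{1,0}Z_\Lambda=\bigoplus_{\gamma\in\Psi\cap\Lambda}\mathbb Ce_\gamma .$$

If $U,V$ are vector fields tangent to $Z_\Lambda$, then $\nabla_UV$ is fixed by $A_\Lambda$, so it is again tangent. Therefore the Chern connection, torsion and curvature of $Z_\Lambda$ are the restrictions of those of $\widetilde M$. In particular **$Z_\Lambda$ has $H\equiv c$.** When identifying $Z_\Lambda$ below, we pass to its universal cover.

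For $\alpha\in\Psi$, the *root curve* $Z_\alpha=Z_{\mathbb Z\alpha}$ has constant Gauss curvature with the sign of $c$. The three-dimensional simple algebra attached to $\alpha$ acts on it nontrivially by Killing fields. This algebra is therefore $\mathfrak{su}(2)$ if $c>0$ and $\mathfrak{sl}(2,\mathbb R)$ if $c<0$. So all roots in $\Psi$ are compact if $c>0$, and all are noncompact if $c<0$.

### Step 3. The case $c<0$

A Cartan involution fixing $\mathfrak t$ acts by $+1$ on compact root spaces and by $-1$ on noncompact ones. So a root which is the sum of two noncompact roots is compact. Hence $\alpha+\beta\notin\Psi$ for all $\alpha,\beta\in\Psi$, and $T=0$ by (4.1).

### Step 4. The case $c>0$

The roots in $\Delta_K$ are compact as well, so $G$ is compact.

By integrability of $J$, the space $\mathfrak k_{\mathbb C}\oplus\bigoplus_{\alpha\in\Psi}\mathfrak g_\alpha$ is a subalgebra. It contains $\mathfrak t_{\mathbb C}$ and at least one of $\mathfrak g_{\pm\gamma}$ for each root $\gamma$, so it is parabolic. By [Bou, VI, §1.7] there is a real linear functional $\ell$ on the span of the roots with
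$$\Psi=\{\gamma\in\Delta:\ell(\gamma)>0\},\qquad\Delta_K=\{\gamma\in\Delta:\ell(\gamma)=0\}.\tag{4.2}$$
Each $Z_\Lambda$ is thus a flag manifold. Each root curve is a sphere, and Theorem A with $n=1$ gives
$$\int_{Z_\alpha}\omega=\frac{4\pi}c\qquad(\alpha\in\Psi).\tag{4.3}$$
The area of $Z_\alpha$ is $|e_\alpha|^2$ times a constant independent of the invariant metric. So an invariant Hermitian metric is determined by the areas of its root curves.

Recall that roots $\alpha\ne\pm\beta$ are *strongly orthogonal* if neither $\alpha+\beta$ nor $\alpha-\beta$ is a root. Such roots are orthogonal.

**Claim.** *No two roots outside $\Delta_K$ are strongly orthogonal.*

Suppose $\alpha,\beta$ are such roots. After changing signs we may assume that they lie in $\Psi$. Put $\Lambda=\mathbb Z\alpha+\mathbb Z\beta$.

Suppose $p\alpha+q\beta$ is a root with $p,q\ne0$. Then so is its reflection $-p\alpha+q\beta$. Root strings are unbroken, so $q\beta$ and $\alpha+q\beta$ are roots. The first forces $q=\pm1$, and then the second contradicts strong orthogonality.

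Hence $\Delta\cap\Lambda=\{\pm\alpha,\pm\beta\}$, and $Z_\Lambda$ is $\mathbb{CP}^1\times\mathbb{CP}^1$ with an $SU(2)\times SU(2)$-invariant metric. Such a metric is a product, and each factor has $H=c$. The sum of two unit vectors, one from each factor, then has $H=c/2\neq c$. This proves the claim.

By (4.1), it remains to consider $\alpha,\beta\in\Psi$ with $\alpha+\beta\in\Psi$. Put $\Lambda=\mathbb Z\alpha+\mathbb Z\beta$. The root system $\Delta\cap\Lambda$ has type $G_2$, $A_2$ or $B_2$. By (4.2), at most one pair $\pm\gamma$ of its roots lies in $\Delta_K$.

*Type $G_2$.* The six root lines form three orthogonal pairs, and the roots in each pair are strongly orthogonal. At least two of these pairs avoid $\Delta_K$. This contradicts the claim.

*Type $A_2$.* Here $\Psi\cap\Lambda=\{\alpha,\beta,\alpha+\beta\}$, so $Z=Z_\Lambda$ is the flag threefold, a divisor of bidegree $(1,1)$ in $\mathbb{CP}^2\times\mathbb{CP}^2$. Let $a,b$ be the two hyperplane classes. The root curves have bidegrees $(1,0)$, $(0,1)$ and $(1,1)$. So the invariant Kähler form in the class $a+b$ gives them areas $1,1,2$, and $\int_Z(a+b)^3=6$.

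For invariant metrics, $\int_Z\omega^3$ is proportional to the product of the three areas. By (4.3), our metric has $\int_Z\omega^3=3(4\pi/c)^3$. Theorem A then gives
$$s_3(Z)=\binom63\cdot3=60 .$$
But $c_1(Z)=2(a+b)$, so $c_1^3=48$. Also $c_1c_2=24\chi(\mathcal O_Z)=24$ and $c_3=\chi(Z)=6$. Hence $s_3(Z)=48-48+6=6$, a contradiction.

*Type $B_2$.* Write the roots as $\pm2\varepsilon_1,\ \pm2\varepsilon_2,\ \pm\varepsilon_1\pm\varepsilon_2$. The roots $2\varepsilon_1$ and $2\varepsilon_2$ are strongly orthogonal, so by the claim one of them lies in $\Delta_K$. After relabelling, $2\varepsilon_2\in\Delta_K$ and
$$\Psi\cap\Lambda=\{\varepsilon_1-\varepsilon_2,\ \varepsilon_1+\varepsilon_2,\ 2\varepsilon_1\}.$$
Thus $Z_\Lambda=Sp(2)/(U(1)\times Sp(1))=\mathbb{CP}^3$, and its root curves are lines. The Fubini–Study metric with $H=c$ is invariant and also satisfies (4.3). So it coincides with the induced metric. Hence $Z_\Lambda$ is Kähler and $T(e_\alpha,e_\beta)=0$.

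We have shown that $T=0$ at $o$. By homogeneity $T\equiv0$, so $g$ is Kähler. The last assertion of Theorem B is the classical description of compact Kähler manifolds with constant $H\neq 0$. ∎

## 5. Proof of Theorem D

When $c=0$, the density of Section 3 has zero mass. The next lemma provides a positive one. We use the three Ricci contractions
$$\rho_{i\bar j}=\sum_kR_{i\bar jk\bar k},\qquad\rho^{(2)}_{i\bar j}=\sum_kR_{k\bar ki\bar j},\qquad\rho^{(3)}_{i\bar j}=\sum_kR_{k\bar ji\bar k}.$$

**Lemma 5.1.** *Let $M$ be compact with $H\equiv0$. Suppose that $\rho_{i\bar j}=\partial_i\partial_{\bar j}\psi$ for a real function $\psi$ on $M$. Then $\eta=2\partial\psi$ and $\rho^{(2)}+\rho^{(3)}=0$. Moreover,*
$$\int_{SM}(\bar Xu)\,e^{2\psi}\,d\nu=0\qquad\text{for all }u\in C^\infty(SM,\mathbb C).\tag{5.1}$$

The first conclusion says in particular that $g$ is conformally balanced. The scalar curvature argument behind it goes back to Balas [Ba].

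*Proof.* Contracting (2.1) with $c=0$ gives
$$\rho+\rho^{(2)}+\rho^{(3)}+(\rho^{(3)})^*=0,\tag{5.2}$$
where $*$ denotes the Hermitian adjoint. We have $\operatorname{tr}\rho^{(2)}=\operatorname{tr}\rho$, and $\operatorname{tr}\rho^{(3)}$ is real. Hence $\operatorname{tr}\rho^{(3)}=-\operatorname{tr}\rho$. Directly from the definitions,
$$\nabla_{\bar j}\eta_i=\rho_{i\bar j}-\rho^{(3)}_{i\bar j}.\tag{5.3}$$

Put $\gamma=\eta-2\partial\psi$. Then $\sum_i\nabla_{\bar i}\gamma_i=2\operatorname{tr}\rho-2\operatorname{tr}\rho=0$, so $(\nabla_{\bar v}\gamma)(v)$ has mean zero on each sphere. Lemma 2.1, applied to $e^{2\psi}\gamma(v)$, gives
$$\int_{SM}|\gamma(v)|^2e^{2\psi}\,d\nu=\int_{SM}(\nabla_{\bar v}\gamma)(v)\,e^{2\psi}\,d\nu=0 .$$
So $\eta=2\partial\psi$. Lemma 2.1, applied to $e^{2\psi}u$, now gives (5.1).

Finally, (5.3) becomes $2\rho=\rho-\rho^{(3)}$, so $\rho^{(3)}=-\rho$. Then (5.2) gives $\rho^{(2)}=\rho$. ∎

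**Lemma 5.2.** *Under the hypotheses of Lemma 5.1, let $E\subset T^{1,0}M$ be a holomorphic subbundle with local holomorphic frames $W_1,\dots,W_r$ related by constant unitary matrices. Then $\nabla W_a=0$ for all $a$.*

The frames are not assumed to be orthonormal for $g$.

*Proof.* Put $w_a(v)=\langle W_a,v\rangle$, so that $Xw_a=\langle\nabla_vW_a,v\rangle$. Since $W_a$ is holomorphic,
$$\partial_{\bar j}\big(\partial_iW_a^l+\Gamma_{ik}^lW_a^k\big)=-R_{i\bar jk}{}^lW_a^k .$$
Therefore $\bar XXw_a=-R(v,\bar v,W_a,\bar v)$.

The function $u=\sum_a\overline{w_a}\,Xw_a$ is globally defined on $SM$, because the transition matrices are constant and unitary. It satisfies
$$\bar Xu=\sum_a|Xw_a|^2-\sum_a\langle v,W_a\rangle\,R(v,\bar v,W_a,\bar v).$$

The fourth moments of the sphere are
$$\int v_pv_i\bar v_j\bar v_l\,d\sigma=\frac{\delta_{pj}\delta_{il}+\delta_{pl}\delta_{ij}}{n(n+1)} .$$
Hence, by Lemma 5.1,
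$$\int_{S_x}\langle v,W_a\rangle\,R(v,\bar v,W_a,\bar v)\,d\sigma=\frac{(\rho^{(3)}+\rho^{(2)})(W_a,\overline{W_a})}{n(n+1)}=0 .$$
Now (5.1) gives
$$\int_{SM}\sum_a|\langle\nabla_vW_a,v\rangle|^2\,e^{2\psi}\,d\nu=0 .$$
So $\langle\nabla_vW_a,v\rangle=0$ for every $v$. By complex polarization, $\nabla^{1,0}W_a=0$. Also $\nabla^{0,1}W_a=\bar\partial W_a=0$. ∎

**Proof of Theorem D.** Let $0=F_0\subset F_1\subset\dots\subset F_m=T^{1,0}M$ be the filtration, and suppose $H\equiv c$.

As a smooth bundle, $T^{1,0}M$ is a sum of flat bundles. So $s_n(M)=0$, and $c=0$ by Theorem A. The line bundle $\det T^{1,0}M$ is unitary flat, so it has a flat Hermitian metric $h$. Write $\det g=e^{-\psi}h$. Then $\rho_{i\bar j}=\partial_i\partial_{\bar j}\psi$, and both lemmas apply.

We show by induction that each $F_j$ is locally spanned by parallel vector fields. Suppose this holds for $F_{j-1}$. Then the orthogonal projection onto $F_{j-1}$ is parallel, hence holomorphic. Its kernel in $F_j$ is a holomorphic subbundle $E$, isomorphic to the unitary flat bundle $F_j/F_{j-1}$. By Lemma 5.2, $E$ is locally spanned by parallel fields. So is $F_j=F_{j-1}\oplus E$. Taking $j=m$ gives $R=0$.

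It remains to check the hypothesis for $M=\Gamma\backslash G$, where $G$ is solvable and every $\operatorname{ad}x$ has purely imaginary spectrum. This includes all nilpotent groups.

By Lie's theorem, $\mathfrak g_{\mathbb C}$ has a complete flag of ideals $\mathfrak a_j$. The algebra $\mathfrak g$ acts on $\mathfrak a_j/\mathfrak a_{j-1}$ by a character $\lambda_j:\mathfrak g\to\sqrt{-1}\,\mathbb R$, which we regard as a closed one-form on $M$.

For left-invariant fields $x\in\mathfrak g^{1,0}$ and $\bar y\in\mathfrak g^{0,1}$ we have $\bar\partial_{\bar y}x=[\bar y,x]^{1,0}$. Since $\mathfrak g^{0,1}$ is a subalgebra,
$$[\bar y,a^{1,0}]^{1,0}=[\bar y,a]^{1,0}\qquad(a\in\mathfrak g_{\mathbb C}).$$
So the projections of the $\mathfrak a_j$ to $\mathfrak g^{1,0}$ define a filtration by holomorphic subbundles. Each nonzero quotient is a line bundle with a global smooth frame $e$ satisfying $\bar\partial e=\lambda_j^{0,1}\otimes e$.

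Locally $\lambda_j=\sqrt{-1}\,d\varphi$ with $\varphi$ real. The frames $\exp(-\sqrt{-1}\,\varphi)\,e$ are holomorphic, and they differ by constants of modulus one. So the quotients are unitary flat. ∎

For nilpotent $G$ all the $\lambda_j$ vanish, so the parallel frames constructed above are global. Hence *a nilmanifold with a left-invariant complex structure carries a Hermitian metric of constant holomorphic sectional curvature if and only if it is complex parallelizable.*
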